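\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\del}{\nabla}
\newcommand{\Pim}{p_c^{(i)}}
\newcommand{\Pdr}{p_c^{(d)}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\Ps}{(\mathcal{P}s)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Well-posedness of the Richards equation with unregularised play-type hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
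\maketitle

\begin{abstract}
This paper proves the well-posedness of the Richards equation with rate-independent hysteresis of play-type, without regularisation by dynamic capillarity. The classical model, with vertical scanning curves, and the extended model are both covered, in any dimension, with gravity and a saturation-dependent permeability. For regular data, a solution that is Lipschitz continuous in space and time exists until the medium becomes fully saturated somewhere. It is global if the data admit an unsaturated hydrostatic barrier, which is automatic without gravity. It is unique among all unsaturated weak solutions that satisfy the energy inequality, and it is stable with respect to the initial data. Finally, the regularised solutions converge to it at the rate $\sqrt{\tau}$ as the relaxation time $\tau$ tends to zero.
\end{abstract}

\section{Introduction}

In an unsaturated soil, the water saturation $S$ and the capillary pressure $p$ obey the Richards equation
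\begin{subequations}\label{eq:model}
\begin{equation}\label{eq:Richards}
\p_t S+\del\cdot[k(S)(\del p-\vg)]=0,
\end{equation}
where $k$ is the relative permeability and the constant vector $\vg$ accounts for gravity. The relation between $S$ and $p$ depends on the history of the flow. We study the law
\begin{equation}\label{eq:law}
p\in\tfrac12\big(\Pdr(S)+\Pim(S)\big)-\tfrac12\big(\Pdr(S)-\Pim(S)\big)\,\sgn\big(\p_t(S+b(p))\big).
\end{equation}
\end{subequations}
Here $\sgn$ is the signum graph, with $\sgn(0)=[-1,1]$, and $\Pim<\Pdr$ are the imbibition and drainage curves. Between these, the state moves along the scanning curves $S+b(p)=\text{constant}$. The choice $b\equiv0$ gives the \emph{classical} play-type model of Beliaev and Hassanizadeh \cite{BH}. An increasing $b$ gives the \emph{extended} model of van Duijn and Mitra \cite{vDM}, in the form used in \cite{Mitra}.

Most of the analysis of \eqref{eq:model} concerns a regularised problem, in which a dynamic term with a relaxation time $\tau>0$ is added to \eqref{eq:law}. For the classical model, existence is then shown in \cite{LRS,SchDeg} and uniqueness in \cite{CP}; see also the survey \cite{SchSurvey}. For the extended model, existence is shown by Mitra \cite{Mitra}. The unregularised problem is solved in \cite{SchAv} for linear constitutive laws. Mitra \cite[Section 5]{Mitra} raises the question of the limit $\tau\to0$ for nonlinear laws, and notes that it is open for the classical model too. He shows that a limit, if there is one, lies between $\Pim$ and $\Pdr$. There are reasons to doubt that the limit problem is well-posed: the model is not an $L^1$-contraction, planar fronts can be unstable \cite{SchInst}, and numerical schemes are reported to lose stability as $\tau\to0$ \cite{Mitra}.

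The same obstacle appears in the general theory of diffusion with hysteresis. The existence theory of Visintin \cite{Vis} and the uniqueness theorem of Hilpert \cite{Hil} concern permeabilities that do not depend on the hysteretic variable. Bagagiolo and Visintin \cite{BV} allow such a dependence at the price of a rate-dependent term. The closest results are due to Gavioli and Krej\v c\'{\i}. For convexifiable Preisach operators, they prove existence and uniqueness when $k$ is constant \cite{GK1}, and existence when $k$ depends on $S$ \cite{GK2}, also with gravity \cite{GK3}. In the latter case the time derivatives are only known to lie in $L\log L$, and uniqueness is left open. They also report an earlier approach to existence, for a non-degenerate relation, in the thesis of El Behi-Gornostaeva. Their operators have a bounded positive Preisach density, which excludes \eqref{eq:law}.

In this paper we show that \eqref{eq:model} is well-posed in the unsaturated regime. For both models, and with no smallness or convexity assumption, we prove the following (Theorem \ref{thm:main}).
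\begin{itemize}[itemsep=0pt]
\item For regular data, a Lipschitz continuous solution exists for as long as $S<1$. It is global under a hydrostatic condition on the data, which is automatic if $\vg=0$.
\item It is the only unsaturated weak solution, and it is stable under perturbations of the initial data.
\item Under the hydrostatic condition, the regularised solutions converge to it at the rate $\sqrt\tau$.
\end{itemize}

The main difficulty is that the classical model is elliptic wherever the state is on a scanning curve, so that parabolic regularity theory does not apply. We prove a continuity estimate by a different route. To raise a local maximum of $S$, imbibition has to act for a definite amount of time, and in that time it also lifts the neighbouring minimum. Once the oscillation is small, we bound $\p_tp$ by differencing Rothe's scheme in time. Testing the differenced scheme with a function of the difference quotient is an idea of \cite{GK1,GK2}, but here the estimate is closed by the small oscillation instead of convexity. Uniqueness follows from the relative energy method \cite{Daf}, with an energy that interpolates between the two curves.

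Section \ref{sec:form} reformulates the problem and defines its solutions. The oscillation is estimated in Section \ref{sec:osc}, and Lipschitz solutions are constructed in Section \ref{sec:ex}. Section \ref{sec:uniq} treats uniqueness and the limit $\tau\to0$. These three sections concern a non-degenerate system, and the results are transferred to \eqref{eq:model} in Section \ref{sec:main}.

\section{Mathematical formulation}\label{sec:form}

Let $\Om\subset\R^d$ be a bounded domain with $\p\Om\in C^2$, and let $Q:=\Om\times(0,T]$. We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$, $\|\cdot\|:=\|\cdot\|_2$, $[z]_+:=\max\{z,0\}$ and $\Om_r(x):=\Om\cap B_r(x)$. The characteristic function of a set $E$ is $\chi_E$. With $D:=\max\{d,3\}$, one has $H^1_0(\Om)\subset L^{2D/(D-2)}(\Om)$.

We use the following standard facts. Let $A$ be measurable and bounded between two positive constants. Call $z\in H^1$ a subsolution if $\del\cdot(A\del z)\ge0$, and a supersolution if $-z$ is a subsolution.
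\begin{enumerate}[label=(E\arabic*),itemsep=2pt]
\item\label{E1} If $\del\cdot(A\del z)=\sigma\in L^\infty$, then $\del\cdot(A\del[z-\ell]_+)\ge\sigma\chi_{\{z>\ell\}}$ for every $\ell\in\R$.
\item\label{E2} If $z\ge0$ is a supersolution in $B_{4r}$, then its mean over $B_{2r}$ is at most $C\inf_{B_r}z$ \cite[Theorem 8.18]{GT}. Hence a subsolution $z\ge0$ in $B_{4r}$ that vanishes on a fraction $\nu$ of $B_{2r}$ satisfies $\sup_{B_r}z\le(1-c\nu)\sup_{B_{4r}}z$.
\item\label{E3} If $z\ge0$ is continuous and $-\del\cdot(A\del z)\le f$ in $B=B_{1/2}(y)$, with $0\le f\in L^\infty$, then
\[
z(y)\le C\|z\|_{L^2(B)}+C\int_Bf(x)\,|x-y|^{1-d}\,dx .
\]
To see this, subtract the Green potential of $f$ from $z$, and use the local maximum principle \cite[Theorem 8.17]{GT} and the bounds on Green's function \cite{LSW}.
\item\label{E4} Let $\mathcal A\ge0$ be non-increasing, and let $(\ell'-\ell)^a\mathcal A(\ell')\le L\mathcal A(\ell)^{1+\delta}$ for $\ell'>\ell\ge\ell_0$, with $a,\delta>0$. Then $\mathcal A(\ell)=0$ for $\ell\geq\ell_0+C(L\mathcal A(\ell_0)^\delta)^{1/a}$ \cite[Lemma II.B.1]{KS}.
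\end{enumerate}

\subsection{Problem statement and assumptions}

We complete \eqref{eq:model} with $(S,p)=(S_0,p_0)$ at $t=0$ and $p=p_D$ on $\p\Om$, and we assume:
\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
\item\label{P1} $\Pim,\Pdr\in C^2((0,1))$ have negative derivatives, and $\Pim<\Pdr$. Both tend to $\infty$ as $S\searrow0$, and both tend to the same $p_*\in\R$ as $S\nearrow1$.
\item\label{P2} $k$ is positive and locally Lipschitz on $(0,1)$. It may vanish at $S=0$.
\item\label{P3} Either $b\equiv0$, or $b\in C^2(\R)$ and $0<b'(p_c^{(j)}(S))<-1/(p_c^{(j)})'(S)$ for $0<S<1$ and $j\in\{i,d\}$.
\item\label{P4} $p_D\in C^2(\bar Q)$, and $p_D>p_*$ on $\p\Om\times[0,T]$. The functions $S_0:\bar\Om\to(0,1)$ and $p_0$ are Lipschitz, $\Pim(S_0)\le p_0\le\Pdr(S_0)$, $p_0=p_D(0)$ on $\p\Om$, and
\[
\sigma_0:=-\del\cdot[k(S_0)(\del p_0-\vg)]\in L^\infty(\Om).
\]
If $b\equiv0$, then also $\sigma_0\le0$ where $p_0>\Pim(S_0)$, and $\sigma_0\ge0$ where $p_0<\Pdr(S_0)$.
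\end{enumerate}
The inequality in \ref{P3} is the consistency condition of \cite{Mitra}.

\begin{remark}[Initial data]
The bound on $\sigma_0$ holds if $p_0\in W^{2,\infty}(\Om)$. For $b\equiv0$, the sign conditions say that $p_0$ solves the double obstacle problem with obstacles $\Pim(S_0)$ and $\Pdr(S_0)$, so $p_0$ is determined by $S_0$. By the Lewy--Stampacchia inequalities \cite[Chapter 5]{Rod}, every $S_0\in W^{2,\infty}(\Om)$ with range in $(0,1)$ is then admissible, provided that $p_D(0)$ lies between the obstacles on $\p\Om$.
\end{remark}

\subsection{Relation between the model and a non-degenerate system}\label{sec:rel}

Put $u:=-p$, $v:=S+b(p)$ and, for $u<-p_*$,
\[
\beta(u):=-b(-u),\qquad \gamma_j(u):=(p_c^{(j)})^{-1}(-u)+b(-u),\quad j\in\{i,d\}.
\]
By \ref{P1} and \ref{P3}, $\gamma_i<\gamma_d$ are increasing $C^2$ diffeomorphisms of $(-\infty,-p_*)$ onto one and the same interval. Let $\rho_j:=\gamma_j^{-1}$ and $\rho_\pm:=\frac12(\rho_i\pm\rho_d)$. Then \eqref{eq:model} is the case $\vartheta=0$ of
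\[
\Ps\quad\begin{cases}
\p_tS=\del\cdot J,\qquad S=\beta(u)+v,\qquad J=k(S)(\del u+\vg)&\text{in }Q,\\
u-\vartheta\,\p_tv\in\rho_+(v)+\rho_-(v)\sgn(\p_tv)&\text{in }Q,\\
(u,v)=(u_0,v_0)\text{ at }t=0,\qquad u=u_D:=-p_D\text{ on }\p\Om.
\end{cases}
\]
For the regularised problem we allow any measurable $\vartheta$ with $0\le\vartheta\le\tau$. The usual dynamic capillarity term corresponds to $\vartheta=\tau$. The regularisation of \cite{Mitra} corresponds to $\vartheta=\tau/\bar b$, where $\bar b$ is a difference quotient of $b$. On compact ranges, it is therefore included after $\tau$ is multiplied by a constant.

Given a compact interval $I\subset(-\infty,-p_*)$, we can redefine $\beta,\gamma_i,\gamma_d$ outside $I$, and $k$ outside the corresponding compact range of saturations, so that the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There is $\Lambda\ge1$ such that, on $\R$, the functions $k$, $\gamma_i'$, $\gamma_d'$ and $\gamma_d-\gamma_i$ take values in $[1/\Lambda,\Lambda]$, and $|k'|,|\gamma_i''|,|\gamma_d''|,|\beta''|\le\Lambda$. Either $\beta\equiv0$ or $1/\Lambda\le\beta'\le\Lambda$.
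\end{enumerate}
In the new variables, \ref{P4} gives:
\begin{enumerate}[label=(A\arabic*),start=2]
\item\label{A2} $u_D\in C^2(\bar Q)$. The functions $u_0,v_0$ are Lipschitz, $u_0=u_D(0)$ on $\p\Om$, $\gamma_i(u_0)\le v_0\le\gamma_d(u_0)$, and $\sigma_0=\del\cdot J_0\in L^\infty(\Om)$, where $J_0$ is the initial flux. If $\beta\equiv0$, then $\sigma_0\le0$ where $v_0>\gamma_i(u_0)$, and $\sigma_0\ge0$ where $v_0<\gamma_d(u_0)$.
\end{enumerate}

\begin{definition}[Strong solution]\label{def:strong}
A strong solution on $[0,t_*]$ is a pair $(u,v)$ of Lipschitz functions on $\bar\Om\times[0,t_*]$ that satisfies $\Ps$ with $\vartheta=0$. That is, the data are attained, $\p_tS=\del\cdot J$ in distributions, and almost everywhere
\begin{equation}\label{eq:play}
\gamma_i(u)\le v\le\gamma_d(u),\qquad \p_tv\le0\text{ on }\{v>\gamma_i(u)\},\qquad\p_tv\ge0\text{ on }\{v<\gamma_d(u)\}.
\end{equation}
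\end{definition}

The two sets in \eqref{eq:play} are relatively open, so the monotonicity of $v(x,\cdot)$ holds for every $x$. Moreover, $J$ is weakly continuous in time. Hence $\sigma(t):=\del\cdot J(t)$ is bounded for \emph{every} $t$, and for $\beta\equiv0$ it has the signs prescribed in \eqref{eq:play}. In particular, $(u(t),v(t))$ is again an initial datum as in \ref{A2}.

Next, let $R_\pm$ and $\mathcal B$ be primitives of $\rho_\pm$ and of $s\mapsto s\beta'(s)$, and put
\[
W(u,v;\xi):=\mathcal B(u)+R_+(v)+\xi R_-(v).
\]

\begin{definition}[Weak solution]\label{def:weak}
Let $u_0,v_0\in L^\infty(\Om)$ with $\rho_d(v_0)\le u_0\le\rho_i(v_0)$. Let $u,v\in L^\infty(Q)$ with $u-u_D\in L^2(0,T;H^1_0(\Om))$, and suppose that
\begin{equation}\label{eq:weak}
\Big[\int_\Om S\varphi\Big]_0^t=\int_0^t\!\!\int_\Om(S\,\p_t\varphi-J\cdot\del\varphi)
\end{equation}
for every Lipschitz $\varphi$ vanishing on $\p\Om$ and almost every $t$. The pair $(u,v)$ is a weak solution in the following cases.
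\begin{itemize}[itemsep=0pt]
\item For $\tau>0$: $v\in H^1(0,T;L^2(\Om))$, $v(0)=v_0$, and the inclusion in $\Ps$ holds a.e.
\item For $\tau=0$: $\rho_d(v)\le u\le\rho_i(v)$ a.e., and, for every Lipschitz $\xi:\bar Q\to[-1,1]$ and almost every $t$, the following inequality holds with the term in $\vartheta$ omitted:
\end{itemize}
\begin{multline}\label{eq:energy}
\Big[\int_\Om W(u,v;\xi)-Su_D\Big]_0^t\\
+\int_0^t\!\!\int_\Om\Big(\vartheta|\p_tv|^2+S\,\p_tu_D-R_-(v)\,\p_t\xi+J\cdot\del(u-u_D)\Big)\le0 .
\end{multline}
\end{definition}

\begin{remark}[The energy inequality]\label{rem:energy}
If $\p_tv\in L^2(Q)$, then the inclusion in $\Ps$ gives
\[
u\,\p_tv=\p_tR_+(v)+|\p_tR_-(v)|+\vartheta|\p_tv|^2 .
\]
Testing the equation with $u-u_D$ and using the chain rule of \cite[Lemma 1.5]{AL} yields \eqref{eq:energy}. So \eqref{eq:energy} holds for strong solutions and for all weak solutions with $\tau>0$. Formulating hysteresis through an energy inequality is standard \cite{Vis,MR}. For $\tau=0$, no time derivative of the solution is required.
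\end{remark}

Sections \ref{sec:osc}--\ref{sec:uniq} assume \ref{A1}--\ref{A2}. We fix two hydrostatic states $u^\flat=\psi^\flat-\vg\cdot x$ and $u^\sharp=\psi^\sharp-\vg\cdot x$, with constants $\psi^\flat,\psi^\sharp$, such that $u_0$ and $u_D|_{\p\Om}$ lie between them. The positive constants $C,c$ depend only on $\Lambda,\Om,\vg,\psi^\flat,\psi^\sharp$. The constant $K$ may also depend on $T$, on the norms of the data, and on the radius $r_0$ introduced below. The assumptions are invariant under $(u,v,\vg)\mapsto(-u,-v,-\vg)$, which exchanges imbibition and drainage. We refer to this as symmetry.

\section{Bounds on the oscillation}\label{sec:osc}

The main result of this section is an a priori estimate.

\begin{proposition}\label{prop:osc}
For every $\omega>0$ there exist $T_\omega>0$ and $r_0>0$ such that every strong solution on $[0,t_*]$, with $t_*\le T_\omega$ and $u^\flat\le u\le u^\sharp$, satisfies
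\[
\osc_{\Om_{2r_0}(x)}u(t)+\osc_{\Om_{2r_0}(x)}v(t)\le\omega\qquad\text{for all }x\in\bar\Om,\ t\in[0,t_*].
\]
The time $T_\omega$ does not depend on the Lipschitz constants of $u_0,v_0$, nor on $\sigma_0$.
\end{proposition}

Throughout the section, $(u,v)$ is a strong solution with $u^\flat\le u\le u^\sharp$. From \eqref{eq:play} we have
\begin{align}
v(x,t)&\le\max\Big\{v_0(x),\ \max_{s\le t}\gamma_i(u(x,s))\Big\},\label{eq:vmax}\\
|v(x,t)-v(y,t)|&\le\max\Big\{|v_0(x)-v_0(y)|,\ \Lambda\max_{s\le t}|u(x,s)-u(y,s)|\Big\}.\label{eq:vlip}
\end{align}
Indeed, neither left-hand side can increase while it exceeds the second entry of the maximum.

\subsection{The extended model}

\begin{lemma}\label{lem:ext}
If $\beta\not\equiv0$, then $u$ is H\"older continuous on $\bar\Om\times[0,t_*]$, with an exponent and a norm that depend only on the data.
\end{lemma}

\begin{proof}
We have $u\ge\rho_d(v)$, with equality where $\p_tv<0$. This gives the following variant of Hilpert's inequality:
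\begin{equation}\label{eq:Hilpert}
\p_tS\,[u-\ell]_+\ge\p_t\Big(\int_{-\infty}^u[s-\ell]_+\beta'(s)\,ds+\int_{-\infty}^v[\rho_d(s)-\ell]_+\,ds\Big).
\end{equation}
The bracket lies between $c[u-\ell]_+^2$ and $C[u-\ell]_+^2$. Let $z=[u-\ell]_+$ or, by symmetry, $z=[\ell-u]_+$. Let $\zeta$ be a cut-off function with $z\zeta=0$ on $\p\Om$. Testing with $\pm z\zeta^2$ gives
\begin{multline}\label{eq:DG}
\int_\Om z^2\zeta^2(t_2)+\int_{t_1}^{t_2}\!\!\int_\Om|\del z|^2\zeta^2\\
\le C\int_\Om z^2\zeta^2(t_1)+C\int_{t_1}^{t_2}\!\!\int_\Om\Big(z^2(|\del\zeta|^2+\zeta|\p_t\zeta|)+\zeta^2\chi_{\{z>0\}}\Big).
\end{multline}
Apart from the factor $C$ in front of the term at $t_1$, this defines the parabolic De Giorgi class. Its members are H\"older continuous up to the parabolic boundary when their values there are \cite[Chapter II, \S\S7--8]{LSU}. The proof of this fact needs the factor to be $1$ in only one step, which carries a measure estimate forward in time in an interior cylinder. We replace that step as follows.

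Rescale so that $0\le u\le1$ in $B_2\times(-\delta,0)$. As usual, the last term in \eqref{eq:DG} may be taken as small as we like, since otherwise the oscillation is already bounded by a multiple of the radius. By symmetry, we may assume that $\{u(t)\le\frac12\}$ fills half of $B_1$ for all $t$ in a set $G\subset(-\delta,-\delta/2)$ with $|G|\ge\delta/4$. For $\ell_j=1-2^{-j}$, inequality \eqref{eq:DG} gives $\int_{-\delta}^0\int_{B_1}|\del[u-\ell_j]_+|^2\le C4^{-j}$. De Giorgi's isoperimetric inequality, applied at the times in $G$ and summed over the levels, then gives
\[
\int_G|\{u(t)>\ell_j\}\cap B_1|\,dt\le Cj^{-1/2}.
\]
So there are $j=j(\delta)$ and $t_1\in G$ with $|\{u(t_1)>\ell_j\}\cap B_1|\le\delta$. Starting \eqref{eq:DG} at this time, we find $|\{u(t)>\ell_{j+1}\}\cap B_{1/2}|\le C\delta$ for all $t\in(t_1,0)$. Fix $\delta$ so that $C\delta\le|B_{1/2}|/2$. This is the required measure estimate, on the whole interval $(-\delta/2,0)$.
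\end{proof}

\subsection{The classical model}

Now let $\beta\equiv0$, so that $S=v$. On $\Om_R(x_0)$, put
\[
\psi:=u+\vg\cdot(x-x_0),\qquad w_j:=\gamma_j(\psi),\qquad\eps:=\Lambda|\vg|R .
\]
Then $|w_j-\gamma_j(u)|\le\eps$. At every time, $\del\cdot(k\del\psi)=\del\cdot(A_j\del w_j)=\sigma$ with $A_j=k/\gamma_j'(\psi)\in[\Lambda^{-2},\Lambda^2]$. By \eqref{eq:play},
\begin{equation}\label{eq:signs}
\begin{gathered}
w_i-\eps\le v\le w_d+\eps,\\
\sigma>0\ \Rightarrow\ v\le w_i+\eps\le w_d+\eps-\tfrac1\Lambda,\qquad
\sigma<0\ \Rightarrow\ v\ge w_d-\eps\ge w_i-\eps+\tfrac1\Lambda .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:int}
For every $\omega\in(0,1)$ there are $\eta,r_*>0$ with the following property. Let $r\le r_*$, $B_{16r}(x_0)\subset\Om$ and $m\ge\omega$. If
\[
\osc_{B_{16r}(x_0)}v_0\le\frac\omega2\qquad\text{and}\qquad\osc_{B_{16r}(x_0)}v(t)\le m\quad\text{for all }t\le t_*,
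\]
then $\osc_{B_r(x_0)}v(t)\le m-\eta$ for all $t\le t_*$.
\end{lemma}

\begin{proof}
We may assume $m\le C$. We take $\eta$ small in terms of $\omega$, and then $r_*$ so small that $\eps=16\Lambda|\vg|r\le\eta/4$. Rescale space by $r$ and time by $r^2$, with $x_0=0$. This replaces $\vg$ by $r\vg$. Suppose that $\osc_{B_1}v(t_0)>m-\eta$ for some $t_0$.

\emph{(Step 1) Choice of a time interval.} Let $t_1$ be the last time before $t_0$ at which $\osc_{B_2}v=m-3\eta$. Let $M$ and $\mu=M-m+3\eta$ be the maximum and minimum of $v(t_1)$ on $\bar B_2$. Let $t_2$ be the first time after $t_1$ at which one of the equalities
\[
\max_{\bar B_1}v=M+\eta,\qquad\max_{\bar B_2}v=M+4\eta,\qquad\min_{\bar B_1}v=\mu-\eta,\qquad\min_{\bar B_2}v=\mu-4\eta
\]
holds. Since $M-\mu+2\eta=m-\eta$, we have $t_2\le t_0$. On $[t_1,t_2]$ we have $\osc_{B_2}v\ge m-3\eta$ and $\osc_{B_{16}}v\le m$. Hence, on this interval,
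\begin{equation}\label{eq:window}
\min_{\bar B_2}v\le\mu+4\eta,\qquad \mu_*:=\mu-7\eta\le v\le M+7\eta=:M^*\quad\text{in }B_{16}.
\end{equation}
Also, $v(t_1)\le M+3\eta$ in $B_{16}$. By symmetry, we may assume that one of the first two equalities holds at $t_2$. So there are $x_2\in\bar B_2$ and $\ell_1\in\{M,M+3\eta\}$ such that
\begin{equation}\label{eq:peak}
v(t_1)\le\ell_1\text{ in }B_1(x_2),\qquad v(x_2,t_2)=\gamma_i(u(x_2,t_2))=\ell_1+\eta .
\end{equation}
The contact with $\gamma_i$ holds because $v(x_2,\cdot)$ reaches this value for the first time since $t_1$.

By \eqref{eq:signs}, \eqref{eq:window} and \ref{E1}, the functions
\[
Z^+:=\min\{M^*+\eps-w_i,\,1/\Lambda\},\qquad Z^-:=\min\{w_d-\mu_*+\eps,\,1/\Lambda\}
\]
are non-negative supersolutions in $B_{16}$ at each time in $[t_1,t_2]$. Thus, by \ref{E2} and \eqref{eq:signs},
\begin{equation}\label{eq:Harnack}
\int_{B_8}Z^\pm\le C\min_{\bar B_4}Z^\pm,\qquad Z^+\ge c(M^*-v),\qquad Z^-\ge c(v-\mu_*).
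\end{equation}
Fix $\zeta_0\in C_c^\infty(B_4)$ with $\int\zeta_0^2=1$, and write $\langle f\rangle:=\int f\zeta_0^2$. Since $Z^+(x_2,t_2)\le7\eta$, we obtain
\begin{equation}\label{eq:high}
\langle v(t_2)\rangle\ge M-C_1\eta
\end{equation}
with a constant $C_1$ independent of $\eta$. Let $t'$ be the last time in $[t_1,t_2]$ at which $\langle v\rangle\le M-m/2$, and put $t'=t_1$ if there is none. By \eqref{eq:high}, $t'<t_2$, and
\begin{equation}\label{eq:mean}
\langle v(t)\rangle\ge M-m/2\qquad\text{for }t\in[t',t_2].
\end{equation}

\emph{(Step 2) Imbibition near the maximum lasts for a definite time.} Fix $\lambda>C_1$ such that $(\lambda-C_1)^2\ge\frac12(\lambda+7)^2+1$, and let
\[
G:=\Big\{t\in[t',t_2]:\ \max_{\bar B_4}\gamma_i(u(t))\ge M-\lambda\eta\Big\}.
\]
We claim that $|G|\ge c$. Let $\ell\ge M-\lambda\eta$, and let $\zeta$ be a cut-off function supported in $B_4$. By \eqref{eq:play}, $\p_tv\,[\gamma_i(u)-\ell]_+\ge\frac12\p_t[v-\ell]_+^2$. We test with $[\gamma_i(u)-\ell]_+\zeta^2$ and use Young's inequality. On $[t',t_2]$, this gives
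\begin{equation}\label{eq:rate}
\frac{d}{dt}\int[v-\ell]_+^2\zeta^2\le C\int_{\{\gamma_i(u)>\ell\}}\Big((\gamma_i(u)-\ell)^2|\del\zeta|^2+|r\vg|^2\zeta^2\Big)\le C\eta^2\chi_G .
\end{equation}

Suppose first that $\langle v\rangle>M-m/2$ on all of $[t_1,t_2]$, so that $t'=t_1$. Take $\ell=\ell_1$, and take $\zeta$ supported in $B_1(x_2)$ with $\zeta=1$ on $B_{1/2}(x_2)$. By \eqref{eq:peak}, the integral on the left of \eqref{eq:rate} vanishes at $t_1$. At time $t_2$, the function $[w_i-\ell_1-\eps]_+$ is a subsolution by \eqref{eq:signs}. It is at most $[v-\ell_1]_+$, and its value at $x_2$ is at least $\eta/2$. By \ref{E3}, the integral at $t_2$ is at least $c\eta^2$. Hence $|G|\ge c$.

Otherwise $\langle v(t')\rangle=M-m/2$. Take $\ell=M-\lambda\eta$ and $\zeta=\zeta_0$. By convexity and \eqref{eq:window},
\[
\big\langle[v(t')-\ell]_+^2\big\rangle\le\frac{\langle v(t')\rangle-\mu_*}{M^*-\mu_*}\,(M^*-\ell)^2=\frac{m/2+4\eta}{m+11\eta}\,(\lambda+7)^2\eta^2\le\tfrac12(\lambda+7)^2\eta^2 .
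\]
By Jensen's inequality and \eqref{eq:high}, $\langle[v(t_2)-\ell]_+^2\rangle\ge(\lambda-C_1)^2\eta^2$. The increase is at least $\eta^2$, so again $|G|\ge c$.

\emph{(Step 3) There is no drainage at low levels.} By \eqref{eq:Harnack} and \eqref{eq:mean}, there is $\kappa=c\omega$, with $4\kappa\le\min\{\omega,1/\Lambda\}$, such that $Z^-\ge4\kappa$ on $\bar B_4\times[t',t_2]$. Where $\p_tv<0$, \eqref{eq:signs} therefore gives $v\ge\mu_*+4\kappa-2\eps$. Put $\ell_2:=\mu_*+2\kappa$. For small $\eta$, it follows that
\begin{equation}\label{eq:mono}
f:=-\p_t[\ell_2-v]_+\ge0\qquad\text{in }B_4\times(t',t_2).
\end{equation}

\emph{(Step 4) The minimum is lifted.} Let $x_*$ minimise $v(t_2)$ on $\bar B_2$. By \eqref{eq:window} and \eqref{eq:mono}, $v(x_*,t)\le\mu_*+11\eta$ for all $t\in[t',t_2]$. Thus $z:=[\ell_2-\eps-w_i]_+$ satisfies $0\le z\le C$ and, for small $\eta$, $z(x_*,t)\ge\kappa$. At points where $z>0$ and $\sigma>0$ we have $v<\ell_2$. So \ref{E1} gives $-\del\cdot(A_i\del z)\le f$ in $B_4$, for almost every $t\in(t',t_2)$.

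Let $E(t):=\{x\in B_4:w_i(x,t)<\ell_2+\eps\}$. This set contains the points of $B_4$ at which $z>0$ or $v<\ell_2$, and $Z^+\ge\kappa$ on it. For $t\in G$ we have $\min_{\bar B_4}Z^+\le(\lambda+8)\eta$. Hence \eqref{eq:Harnack} gives $|E(t)|\le C\eta/\kappa$. By \ref{E3}, for almost every $t\in G$,
\[
\kappa\le z(x_*,t)\le C(\eta/\kappa)^{1/2}+C\int_{B_4}f(x,t)\,|x-x_*|^{1-d}\,dx .
\]
Let $t_G:=\min G$. By \eqref{eq:mono}, $\int_Gf\,dt\le[\ell_2-v(t_G)]_+\le2\kappa\chi_{E(t_G)}$. We average over $G$, and use $|G|\ge c$ and $\int_E|x-x_*|^{1-d}\,dx\le C|E|^{1/d}$. This gives
\[
\kappa\le C(\eta/\kappa)^{1/2}+C\kappa\,(\eta/\kappa)^{1/d},
\]
which is false for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $0<\omega\le1/\Lambda$ and $\Lambda t_*\|\p_tu_D\|_{L^\infty(Q)}\le\omega/8$. Then there is $\delta>0$, depending only on $\omega$ and the data, such that $|v-v_0(x_0)|\le\omega$ on $\Om_\delta(x_0)\times[0,t_*]$ for all $x_0\in\p\Om$.
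\end{lemma}

\begin{proof}
Put $v_*:=v_0(x_0)$, and let $M_R$ be the supremum of $v$ on $\Om_R(x_0)\times[0,t_*]$. For small $R$ we have $v_0\le v_*+\omega/4$ in $\Om_R(x_0)$, and $w_i\le v_*+\omega/4$ on $\p\Om\cap B_R(x_0)$ at all times.

Suppose that $M_R\ge v_*+\omega$. By \eqref{eq:signs}, $z:=[w_i-M_R+\omega/2]_+$ is a subsolution at each time, and $z\le\omega/2+\eps$. It vanishes on $\p\Om\cap B_R(x_0)$, so its extension by zero is a subsolution in $B_R(x_0)$. By \ref{E2}, $z\le(1-c)(\omega/2+\eps)$ in $\Om_{R/4}(x_0)$. For small $R$, this gives $\gamma_i(u)\le M_R-c\omega/4$ there, and \eqref{eq:vmax} gives $M_{R/4}\le M_R-c\omega/4$. After at most $C/\omega$ such steps we reach $M_R<v_*+\omega$. The lower bound follows by symmetry.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:osc}}]
For $\beta\not\equiv0$, use Lemma \ref{lem:ext} and \eqref{eq:vlip}. Let $\beta\equiv0$. Fix a small $\omega'>0$, and choose $T_\omega$ so that Lemma \ref{lem:bdry} applies with $\omega'$. Around points at a distance of at least $\delta/2$ from $\p\Om$, apply Lemma \ref{lem:int} repeatedly on concentric balls, until $m<\omega'$. This gives $R>0$ such that $\osc_{\Om_R(x)}v(t)\le2\omega'$ for all $x$ and $t$. We may assume $\eps\le\omega'$.

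It remains to estimate $u$. Fix $t$, and suppose that $|v(t)-v_*|\le2\omega'$ on $\Om_R(x_0)$ for a constant $v_*$. Put $a_d:=\rho_d(v_*)$ and $a_i:=\rho_i(v_*)$. By \eqref{eq:play}, there is $C_2$ such that on this set
\[
a_d-C_2\omega'\le\psi\le a_i+C_2\omega',\qquad\sigma<0\Rightarrow\psi\le a_d+C_2\omega',\qquad\sigma>0\Rightarrow\psi\ge a_i-C_2\omega' .
\]
So $[\psi-\ell]_+$ is a subsolution for $\ell\ge a_d+C_2\omega'$, and $[\ell-\psi]_+$ is a subsolution for $\ell\le a_i-C_2\omega'$.

If $x_0\in\p\Om$, take $v_*=v_0(x_0)$, so that $u_0(x_0)\in[a_d,a_i]$. Then $[\pm(\psi-u_0(x_0))-C\omega']_+$ are subsolutions that vanish on $\p\Om\cap B_R(x_0)$. Repeated use of \ref{E2} gives $|u-u_0(x_0)|\le C\omega'$ in a neighbourhood of $x_0$ of uniform size.

Now consider a ball inside $\Om$ on which $\osc\psi\ge4C_2\omega'$. The level $\ell=\frac12(\sup\psi+\inf\psi)$ is admissible for both subsolutions, and one of them vanishes on half of the concentric ball of half the radius. By \ref{E2}, the oscillation drops by a fixed factor when the radius is divided by $4$. After a bounded number of steps, $\osc u\le C\omega'$. Choosing $\omega'=c\omega$ completes the proof.
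\end{proof}

\section{Existence of solutions of $\Ps$}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Assume \ref{A1}--\ref{A2}. Then $\Ps$ has a strong solution on $[0,T]$, and $u^\flat\le u\le u^\sharp$.
\end{theorem}

We use Rothe's method with step $h>0$. Let $P(u,v):=\max\{\gamma_i(u),\min\{\gamma_d(u),v\}\}$. Given $(u_{n-1},v_{n-1})$, we look for $u_n\in u_D(nh)+H^1_0(\Om)$ such that
\begin{equation}\label{eq:Rothe}
v_n=P(u_n,v_{n-1}),\qquad S_n=\beta(u_n)+v_n,\qquad\sigma_n:=\frac{S_n-S_{n-1}}h=\del\cdot(k_nX_n),
\end{equation}
where $k_n:=k(S_n)$ and $X_n:=\del u_n+\vg$. Put
\[
q_n:=\frac{u_n-u_{n-1}}h,\qquad V_n:=|X_n|^2+|\sigma_n|,\qquad s_*:=D+2 .
\]
The map $P$ is non-decreasing and Lipschitz in $u$, and $P(u_{n-1},v_{n-1})=v_{n-1}$. Hence $\sigma_n=\theta_nq_n$ with $0\le\theta_n\le2\Lambda$, where we set $\theta_n=0$ if $q_n=0$. The hysteresis law enters through the pointwise implication
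\begin{equation}\label{eq:theta}
\sigma_{n-1}>0,\ q_n>0\quad\Longrightarrow\quad\theta_n\ge1/\Lambda\quad\text{and, if }n\ge2,\quad\theta_{n-1}-\theta_n\le2\Lambda h\,(q_{n-1}+q_n).
\end{equation}
To check this for $n\ge2$, suppose first that $v_{n-1}>v_{n-2}$. Then $v_{n-1}=\gamma_i(u_{n-1})$ and $v_n=\gamma_i(u_n)$. So $\theta_n$ is the difference quotient of $\beta+\gamma_i$ on $[u_{n-1},u_n]$, and $\theta_{n-1}$ is at most its difference quotient on $[u_{n-2},u_{n-1}]$. If $v_{n-1}=v_{n-2}$, then $\beta\not\equiv0$. In this case $\theta_{n-1}$ equals, and $\theta_n$ is at least, the corresponding difference quotient of $\beta$. For $n=1$ we use \ref{A2}.

Subtracting two consecutive equations gives, with $|c_n|\le\Lambda$,
\begin{equation}\label{eq:diff}
\frac{\sigma_n-\sigma_{n-1}}h=\del\cdot(k_n\del q_n+c_n\sigma_nX_{n-1})=\del\cdot(k_{n-1}\del q_n+c_n\sigma_nX_n).
\end{equation}

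\begin{lemma}\label{lem:disc}
Problem \eqref{eq:Rothe} has a solution. Every solution is Lipschitz and satisfies $u^\flat\le u_n\le u^\sharp$. The Lipschitz constants of $u_n$ and $v_n$ are bounded in terms of the data and $\max_{j\le n}\|\sigma_j\|_{s_*}$ only.
\end{lemma}

\begin{proof}
If $k_n$ is frozen, \eqref{eq:Rothe} is a strictly convex minimisation problem. Its solution is bounded in $H^1(\Om)$ independently of the frozen coefficient. Schauder's fixed point theorem in $L^2(\Om)$ therefore gives a solution. If $u_{n-1}\le u^\sharp$, then $\sigma_n\ge0$ on $\{u_n>u^\sharp\}$. Since $X_n=\del(u_n-u^\sharp)$, testing with $[u_n-u^\sharp]_+$ gives $u_n\le u^\sharp$. Likewise $u_n\ge u^\flat$. In particular, $\sigma_n$ is bounded.

The De Giorgi--Nash estimate \cite[Theorem 8.29]{GT} bounds a H\"older norm of $u_j$ in terms of $\|\sigma_j\|_{s_*}$. By the form of $P$, the discrete version of \eqref{eq:vlip} holds, so $v_n$ and $k_n$ obey a H\"older bound too. As $s_*>d$, $\sigma_n$ is the divergence of a H\"older continuous field. The Schauder estimate \cite[Theorems 8.33, 8.34]{GT} then bounds $\del u_n$. The discrete version of \eqref{eq:vlip} finally bounds $\del v_n$.
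\end{proof}

\begin{lemma}\label{lem:step}
For $n\ge1$, one has $\|q_n\|_\infty\le K(1+\|\sigma_{n-1}\|_\infty)\exp(C\|X_{n-1}\|_\infty)$.
\end{lemma}

\begin{proof}
Let $\ell\ge\ell_0:=\max\{1,\Lambda\|\sigma_{n-1}\|_\infty,\|\p_tu_D\|_{L^\infty(Q)}\}$. By \eqref{eq:theta}, $\sigma_n\ge\sigma_{n-1}$ on $\{q_n>\ell\}$. Test the first form of \eqref{eq:diff} with $1/\ell-1/\max\{q_n,\ell\}\in H^1_0(\Om)$. Since $|\sigma_n|\le2\Lambda|q_n|$, we get
\[
\int_{\{q_n>\ell\}}|\del\log q_n|^2\le C\|X_{n-1}\|_\infty^2\,|\{q_n>\ell\}| .
\]
The Sobolev inequality and \ref{E4}, applied to the level sets of $\log q_n$, give $q_n\le\ell_0\exp(C\|X_{n-1}\|_\infty)$. The lower bound follows by symmetry.
\end{proof}

This bound cannot be iterated uniformly in $h$. For a uniform bound we use the condition
\begin{equation}\label{eq:O}
\osc_{\Om_{r_0}(x)}u_n+\osc_{\Om_{r_0}(x)}v_n\le\omega_0\qquad\text{for all }x\in\bar\Om .
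\end{equation}
The number $\omega_0=c$ is fixed in the next two lemmas. The radius $r_0$ is arbitrary, except that $r_0\|\del u_D\|_{L^\infty(Q)}\le\omega_0$.

\begin{lemma}\label{lem:small}
If $\omega_0$ is small and \eqref{eq:O} holds, then
\begin{equation}\label{eq:GN}
\|X_n\|_4^2\le C\omega_0\|\sigma_n\|+K .
\end{equation}
Moreover, every Lipschitz $\phi\ge0$ that vanishes on $\p\Om$ and on $\{q_n\le0\}$ satisfies
\begin{equation}\label{eq:form}
\int_\Om V_n\theta_n^2\phi^2\le C\omega_0\|\del\phi\|^2+K\|V_n\|^2\int_\Om\theta_n\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$. A partition of unity at scale $r_0$ gives functions $\tilde k\in[1/\Lambda,\Lambda]$ and $\tilde u$ whose Lipschitz constants are at most $K$, such that
\[
z:=u-\tilde u\in H^1_0(\Om),\qquad|z|\le\omega:=C\omega_0,\qquad|k-\tilde k|\le C\omega_0 .
\]
Put $\tilde X:=\del\tilde u+\vg$, so that $\del z=X-\tilde X$.

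\emph{(Step 1)} Write $X=kX/\tilde k+(1-k/\tilde k)X$. Then $z=z_1+z_2$, where $z_1,z_2\in H^1_0(\Om)$ solve
\[
\Delta z_1=\sigma/\tilde k+kX\cdot\del(1/\tilde k),\qquad\Delta z_2=\del\cdot\big((1-k/\tilde k)X-\tilde X\big).
\]
The $H^2$ and $W^{1,4}$ estimates for the Dirichlet Laplacian \cite{GT,JK} give
\[
\|\del^2z_1\|\le C\|\sigma\|+K\|X\|,\qquad\|\del z_2\|_4\le C\omega_0\|X\|_4+K .
\]
Integrating by parts in the term that contains $\del z$, we find
\[
\|\del z_1\|_4^4=\int_\Om|\del z_1|^2\,\del z_1\cdot(\del z-\del z_2)\le C\omega_0\|\del z_1\|_4^2\|\del^2z_1\|+\|\del z_1\|_4^3\|\del z_2\|_4 .
\]
Hence $\|X\|_4^2\le C\omega_0\|\sigma\|+C\omega_0^2\|X\|_4^2+K\|X\|+K$. For small $\omega_0$, this implies \eqref{eq:GN}.

\emph{(Step 2)} Test \eqref{eq:Rothe} with $(z+2\omega)\phi^2$. Since $\sigma\ge0$ where $\phi>0$, and $\omega\le z+2\omega\le3\omega$,
\[
\omega\int_\Om|\sigma|\phi^2+\int_\Om k|X|^2\phi^2\le\int_\Om k|X||\tilde X|\phi^2+6\omega\int_\Om k|X|\,\phi\,|\del\phi| .
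\]
By Young's inequality, after dividing by $\omega\le1$,
\[
\int_\Om V\phi^2\le C\omega_0\|\del\phi\|^2+K\|\phi\|^2 .
\]
We apply this to $\phi_1:=[\phi-a]_+$, with $a:=L\|\del\phi\|$. The Sobolev inequality gives $\|\phi_1\|^2\le CL^{-4/(D-2)}\|\del\phi\|^2$. For a sufficiently large $L$, depending only on $K$ and $\omega_0$, we therefore have $\int_\Om V\phi_1^2\le C\omega_0\|\del\phi\|^2$. For $\phi_2:=\min\{\phi,a\}$,
\[
\int_\Om V\theta^2\phi_2^2\le Ca\|V\|\Big(\int_\Om\theta\phi^2\Big)^{1/2}\le\omega_0\|\del\phi\|^2+K\|V\|^2\int_\Om\theta\phi^2 .
\]
Since $\phi=\phi_1+\phi_2$, this proves \eqref{eq:form}.
\end{proof}

\begin{lemma}\label{lem:Lip}
There is $\omega_0=c$ with the following property. For every $r_0$ as above there are $M_0,h_0>0$ such that, if $h\le h_0$, $Nh\le T$ and \eqref{eq:O} holds for $0\le n\le N$, then $\|q_n\|_\infty\le M_0$ for $1\le n\le N$.
\end{lemma}

\begin{proof}
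\emph{(Step 1) An $L^2$ bound.} Let $e_n$ be the backward difference quotient of $u_D$, which is bounded in $C^1(\bar\Om)$. Test \eqref{eq:Rothe} with $h(q_n-e_n)$, and use $\sigma_nq_n\ge\sigma_n^2/(2\Lambda)$ and
\[
k_nX_n\cdot(X_n-X_{n-1})\ge\tfrac12k_n|X_n|^2-\tfrac12k_{n-1}|X_{n-1}|^2-Ch|\sigma_n||X_{n-1}|^2 .
\]
Summation, Young's inequality and \eqref{eq:GN} give
\[
\sum_{n=1}^Nh\|\sigma_n\|^2\le K+C\sum_{n=1}^Nh\|X_n\|_4^4\le K+C\omega_0^2\sum_{n=1}^Nh\|\sigma_n\|^2 .
\]
For small $\omega_0$, it follows that
\begin{equation}\label{eq:VL2}
\sum_{n=1}^Nh\|V_n\|^2\le K .
\end{equation}

\emph{(Step 2) An inequality for the level sets of $q_n$.} Put $\ell_*:=\max\{1,\|q_1\|_\infty,\|\p_tu_D\|_{L^\infty(Q)}\}$. By Lemma \ref{lem:step}, $\ell_*\le K$. For $\ell\ge\ell_*$ and $s\in\{2,s_*\}$, let
\[
F(q):=[q-\ell]_+^s,\qquad\hat F(q):=qF'(q)-F(q),\qquad\phi_n:=[q_n-\ell]_+^{s/2}.
\]
The function $\hat F$ is non-decreasing, and $0\le\hat F(q)\le s|q|^s\chi_{\{q>\ell\}}$. By convexity, $q_{n-1}F'(q_n)\le F(q_{n-1})+\hat F(q_n)$. Hence, for $n\ge2$,
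\[
(\sigma_n-\sigma_{n-1})F'(q_n)\ge\theta_n\phi_n^2-\theta_{n-1}\phi_{n-1}^2-[\theta_{n-1}-\theta_n]_+\,\chi_{\{q_{n-1}>0\}}\,\hat F(q_n).
\]
(If $q_{n-1}\le0$, simply use $\sigma_{n-1}\le0$.) Where the last term is non-zero, \eqref{eq:theta} applies, and both $\theta_n$ and $\theta_{n-1}$ are at least $1/\Lambda$. By the monotonicity of $\hat F$, this term is then at most
\[
Ch\big(q_n\hat F(q_n)+q_{n-1}\hat F(q_{n-1})\big)\le Ch\sum_{j\in\{n-1,n\}}|\sigma_j|\,\theta_j^2\,q_j^s\,\chi_{\{q_j>\ell\}} .
\]
Now test the second form of \eqref{eq:diff} with $hF'(q_n)\in H^1_0(\Om)$. By Young's inequality,
\[
F''(q_n)\,(k_{n-1}\del q_n+c_n\sigma_nX_n)\cdot\del q_n\ge c|\del\phi_n|^2-C|X_n|^2\theta_n^2\,q_n^s\,\chi_{\{q_n>\ell\}} .
\]
We sum in $n$ and recall that $q_1\le\ell$. For $1\le n\le N$, we obtain
\begin{equation}\label{eq:master}
\int_\Om\theta_n\phi_n^2+\sum_{j=1}^nh\|\del\phi_j\|^2\le C\sum_{j=1}^nh\int_{\{q_j>\ell\}}V_j\,\theta_j^2\,q_j^s .
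\end{equation}

\emph{(Step 3) An $L^{s_*}$ bound.} Take $s=s_*$ and $\ell=\ell_*$, and put $E_n:=\int_\Om\theta_n\phi_n^2$. On $\{q_j>\ell\}$ we have $q_j^s\le C\phi_j^2+K$. Insert \eqref{eq:form} into \eqref{eq:master}, and fix $\omega_0$ so small that the gradient term is absorbed. Using \eqref{eq:VL2}, we get
\[
E_n\le K+K_0\sum_{j=1}^nh\|V_j\|^2E_j ,
\]
where $K_0$ is independent of $h$ and $N$. Assume for the moment that
\begin{equation}\label{eq:aux}
K_0h\|V_n\|^2\le\tfrac12\qquad\text{for }1\le n\le N .
\end{equation}
The discrete Gronwall lemma and \eqref{eq:VL2} give $E_n\le K$. The same holds for $-q_n$ by symmetry. Hence $\|\sigma_n\|_{s_*}\le K$, and Lemma \ref{lem:disc} gives $\|X_n\|_\infty\le K$.

\emph{(Step 4) An $L^\infty$ bound.} Let $M:=\max_{n\le N}\|q_n\|_\infty$. We may assume $M\ge4\ell_*$, so that $V_n\le KM$. Put
\[
\mathcal A(\ell):=\sum_{n=1}^Nh\int_{\{q_n>\ell\}}\theta_n .
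\]
By Step 3, $\mathcal A(M/2)\le KM^{-s_*}$. For $s=2$ and any $\ell\geq\ell_*$, the right-hand side of \eqref{eq:master} is at most $KM^3\mathcal A(\ell)$. The H\"older and Sobolev inequalities give
\[
\int_\Om\theta_n\phi_n^{2+4/D}\le C\int_\Om(\theta_n\phi_n^2)^{2/D}\phi_n^2\le C\Big(\int_\Om\theta_n\phi_n^2\Big)^{2/D}\|\del\phi_n\|^2 .
\]
Hence $(\ell'-\ell)^{2+4/D}\mathcal A(\ell')\le K(M^3\mathcal A(\ell))^{1+2/D}$ for $\ell'>\ell\geq\ell_*$. By \ref{E4}, $\mathcal A$ vanishes at a level
\[
\ell\le M/2+KM^{3/2}\mathcal A(M/2)^{1/(D+2)}\le M/2+KM^{1/2}.
\]
At this level, \eqref{eq:master} gives $\del\phi_n=0$. So $q_n\le\ell$ in all of $\Om$, including the set where $\theta_n=0$. By symmetry, $M\le M/2+KM^{1/2}$. Thus $M\le M_0$, with $M_0$ independent of $h$ and $N$.

\emph{(Step 5) Removal of \eqref{eq:aux}.} We argue by induction on $N$. If the conclusion holds up to $N-1$, then Lemmas \ref{lem:disc} and \ref{lem:step} bound $\|V_n\|_\infty$, for $n\le N$, in terms of $M_0$ and the data. So \eqref{eq:aux} holds for $h\le h_0$, where $h_0$ is independent of $N$. Steps 1--4 then give the conclusion for $N$.
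\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
Take $\omega_0$ from Lemma \ref{lem:Lip}. Take $T_\omega$ and $r_0$ from Proposition \ref{prop:osc} with $\omega=\omega_0/2$, and decrease $r_0$ if necessary. Put $T':=\min\{T,T_\omega\}$ and $h:=T'/N$. Condition \eqref{eq:O} holds for $n=0$. Let $n_h$ be the first index at which it fails, and let $n_h=N$ if there is none.

By Lemmas \ref{lem:disc}, \ref{lem:step} and \ref{lem:Lip}, $q_n$, $\del u_n$ and $\del v_n$ are bounded for $n\le n_h$, uniformly for small $h$. Interpolate $u_n$ and $v_n$ linearly in time, and keep them constant after the time $n_hh$. These functions are uniformly Lipschitz. Along a subsequence, $n_hh\to t_*$, the interpolants converge uniformly to a pair $(u,v)$, and their derivatives converge weakly-$*$. So the equation, the data and the bounds $\gamma_i(u)\le v\le\gamma_d(u)$ and $u^\flat\le u\le u^\sharp$ pass to the limit on $[0,t_*]$. Near a point where $v>\gamma_i(u)$, we have $v_n>\gamma_i(u_n)$ for small $h$, which forces $v_n\le v_{n-1}$. By this and symmetry, \eqref{eq:play} holds. Thus $(u,v)$ is a strong solution on $[0,t_*]$.

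Suppose that \eqref{eq:O} fails at $n_h$ for infinitely many $h$ of the subsequence. By uniform convergence, $\osc u(t_*)+\osc v(t_*)\ge\omega_0$ on some $\Om_{2r_0}(x)$. This contradicts Proposition \ref{prop:osc}. Hence $t_*=T'$.

The pair $(u(T'),v(T'))$ satisfies \ref{A2} and lies between the same hydrostatic states. So the construction can be restarted with the same $\omega_0$ and $T_\omega$. Finitely many restarts reach $T$.
\end{proof}

\section{Uniqueness and behaviour when $\tau\to0$}\label{sec:uniq}

\begin{theorem}\label{thm:stab}
Assume \ref{A1}, and let $(\bar u,\bar v)$ be a strong solution on $[0,T]$. Let $(u,v)$ be a weak solution for some $\tau\ge0$, with the same boundary data and with initial data $(u_0,v_0)$. Then
\begin{equation}\label{eq:stab}
\esssup_{0<t<T}\|S-\bar S\|^2+\int_0^T\|\del(u-\bar u)\|^2\le K\Big(\|\beta(u_0)-\beta(\bar u(0))\|^2+\|v_0-\bar v(0)\|^2+\tau\Big),
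\end{equation}
where $K$ depends only on $\Lambda,\Om,\vg,T$ and the Lipschitz constants of $\bar u$ and $\bar v$.
\end{theorem}

\begin{proof}
By \ref{A1}, $\rho_-\ge c$. So
\[
\xi:=\frac{\bar u-\rho_+(\bar v)}{\rho_-(\bar v)}
\]
is Lipschitz, takes values in $[-1,1]$, and equals $\sgn(\p_t\bar v)$ where $\p_t\bar v\ne0$. The curve $\bar\rho:=\rho_++\xi\rho_-$ is a convex combination of $\rho_i$ and $\rho_d$, and $\bar\rho(\bar v)=\bar u$. Define the relative energy
\[
\mathcal E:=W(u,v;\xi)-W(\bar u,\bar v;\xi)-\bar u\,(S-\bar S)=\int_{\bar u}^u(s-\bar u)\beta'(s)\,ds+\int_{\bar v}^v\big(\bar\rho(s)-\bar\rho(\bar v)\big)\,ds .
\]
It is comparable to $|\beta(u)-\beta(\bar u)|^2+|v-\bar v|^2$. In particular, $|S-\bar S|^2\le C\mathcal E$.

We take \eqref{eq:energy} with this $\xi$, which is allowed for $\tau>0$ by Remark \ref{rem:energy}. From it we subtract \eqref{eq:weak} with $\varphi=\bar u-u_D$, and the integrals of the two identities
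\[
\p_t\big(W(\bar u,\bar v;\xi)-\bar u\bar S\big)=R_-(\bar v)\,\p_t\xi-\bar S\,\p_t\bar u,\qquad\int_\Om\Big(\p_t\bar S\,(u-\bar u)+\bar J\cdot\del(u-\bar u)\Big)=0 .
\]
For almost every $t$, this gives
\begin{equation}\label{eq:rel}
\Big[\int_\Om\mathcal E\Big]_0^t+\int_0^t\!\!\int_\Om(J-\bar J)\cdot\del(u-\bar u)\le\int_0^t\!\!\int_\Om\mathcal R ,
\end{equation}
where
\[
\mathcal R:=\p_t\bar S\,(u-\bar u)-(S-\bar S)\,\p_t\bar u+\big(R_-(v)-R_-(\bar v)\big)\p_t\xi-\vartheta|\p_tv|^2 .
\]
Since $\p_t\bar u=\bar\rho\,'(\bar v)\,\p_t\bar v+\rho_-(\bar v)\,\p_t\xi$, we can rearrange $\mathcal R$ as
\begin{align*}
\mathcal R={}&\p_t\bar v\,\big(u-\bar\rho(v)\big)-\vartheta|\p_tv|^2-\p_t\bar u\,\big[\beta(u)-\beta(\bar u)-\beta'(\bar u)(u-\bar u)\big]\\
&+\p_t\bar v\,\big[\bar\rho(v)-\bar\rho(\bar v)-\bar\rho\,'(\bar v)(v-\bar v)\big]+\p_t\xi\,\big[R_-(v)-R_-(\bar v)-\rho_-(\bar v)(v-\bar v)\big].
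\end{align*}
Each square bracket is a second-order Taylor remainder, bounded by $C\mathcal E$. The first one vanishes if $\beta\equiv0$. The factors in front of the brackets are bounded by $K$.

Where $\p_t\bar v>0$, we have $\bar\rho=\rho_i$, and so $u-\bar\rho(v)\le\vartheta\,\p_tv$. Where $\p_t\bar v<0$, we have $\bar\rho=\rho_d$, and so $u-\bar\rho(v)\ge\vartheta\,\p_tv$. The first two terms of $\mathcal R$ are thus at most
\[
\vartheta\,\p_tv\,\p_t\bar v-\vartheta|\p_tv|^2\le\frac\tau4|\p_t\bar v|^2 .
\]
For $\tau=0$, all terms containing $\vartheta$ are absent. Hence $\mathcal R\le K(\mathcal E+\tau)$. Finally, as $\del\bar u$ is bounded,
\[
(J-\bar J)\cdot\del(u-\bar u)\ge c|\del(u-\bar u)|^2-K|S-\bar S|^2 .
\]
Gronwall's lemma, applied to \eqref{eq:rel}, gives \eqref{eq:stab}.
\end{proof}

\section{Well-posedness of the hysteresis model}\label{sec:main}

We now return to the degenerate functions of \ref{P1}--\ref{P3}. Definitions \ref{def:strong} and \ref{def:weak} apply through the variables of Section \ref{sec:rel}. A solution is called \emph{unsaturated} if $u$, $\rho_i(v)$, $\rho_d(v)$ and their initial values stay in a compact interval $I\subset(-\infty,-p_*)$. For $\tau=0$, this means exactly that $S$ is bounded away from $0$ and $1$. The regularised solutions of \cite[Theorem 4.1(b)]{Mitra} are unsaturated.

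\begin{theorem}\label{thm:main}
Assume \ref{P1}--\ref{P4}. The following holds for the classical and for the extended model.
\begin{itemize}
\item[(a)] Either \eqref{eq:model} has an unsaturated strong solution $(S,p)$ on $[0,T]$, or there is $T_*\in(0,T]$ such that it has one on every $[0,t]$ with $t<T_*$, and
\[
\limsup_{t\nearrow T_*}\,\max_{\bar\Om}S(t)=1 .
\]
In both cases $\inf S>0$. The first alternative holds if there is a constant $a$ such that
\begin{equation}\label{eq:hydro}
p_*<a+\vg\cdot x\le p_0\ \text{ in }\bar\Om,\qquad a+\vg\cdot x\le p_D\ \text{ on }\p\Om\times[0,T].
\end{equation}
In particular, it holds if $\vg=0$.
\item[(b)] On each of these intervals, $(S,p)$ is the only unsaturated weak solution of \eqref{eq:model} with the given data. Unsaturated weak solutions with other initial data satisfy \eqref{eq:stab} with respect to it, with $K$ depending also on their range $I$.
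\item[(c)] Assume \eqref{eq:hydro}. Then every unsaturated weak solution $(S_\tau,p_\tau)$ of the regularised problem with the same data satisfies
\[
\|S_\tau-S\|_{L^\infty(0,T;L^2(\Om))}+\|p_\tau-p\|_{L^2(0,T;H^1(\Om))}\le K\sqrt\tau ,
\]
with $K$ independent of $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (b). Choose an interval $I$ that serves for both solutions, and modify the functions outside $I$ so that \ref{A1} holds. Both pairs solve the modified problem, and Theorem \ref{thm:stab} applies.

For (a), fix $u^\flat$ below the data. For large $j$, modify the functions outside $I_j:=[\min u^\flat,\,-p_*-1/j]$. Theorem \ref{thm:ex} gives a strong solution $u^j\ge u^\flat$ of the modified problem on $[0,T]$. It solves \eqref{eq:model} until the first time $T_j>0$ at which $\max u^j=-p_*-1/j$. If there is no such time for some $j$, the first alternative holds. Otherwise, by (b), the times $T_j$ increase to a limit $T_*$ and the solutions extend one another. At time $T_j$, some point has $S\ge(\Pim)^{-1}(p_*+1/j)$, which tends to $1$. In both cases $S\ge(\Pim)^{-1}(-\min u^\flat)>0$. Under \eqref{eq:hydro}, we can take $u^\sharp=-a-\vg\cdot x<-p_*$. Then $u^j\le u^\sharp$, so the first alternative holds. If $\vg=0$, then \eqref{eq:hydro} follows from \ref{P4}.

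For (c), it suffices to find an interval $I$ that is independent of $\tau$. Let $(u,v)$ be a regularised solution. We have $u\ge\rho_d(v)$ where $\p_tv>0$, and $u\le\rho_d(v)$ where $\p_tv<0$. Hence \eqref{eq:Hilpert} remains true with $\ell=u^\sharp(x)$, the term in $\beta$ being understood through the chain rule of \cite{AL}. The bracket in \eqref{eq:Hilpert} vanishes at $t=0$. Testing with $[u-u^\sharp]_+$, and using $\del u+\vg=\del(u-u^\sharp)$, we obtain $u\le u^\sharp$ and $\rho_d(v)\le u^\sharp$. By symmetry, $u\ge u^\flat$ and $\rho_i(v)\ge u^\flat$. So
\[
\gamma_i(\min u^\flat)\le v\le\gamma_d(\max u^\sharp).
\]
This is a fixed compact subset of the common range of $\gamma_i$ and $\gamma_d$. Thus one interval $I$ serves for all $\tau$. Theorem \ref{thm:stab} and the Poincar\'e inequality complete the proof.
\end{proof}

\begin{remark}[Unstable fronts]
Theorem \ref{thm:main} is consistent with the instability found in \cite{SchInst}, since the constant in \eqref{eq:stab} may be large. It shows that, for regular unsaturated solutions, perturbations can grow only at a finite rate.
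\end{remark}

\section{Conclusion}

The Richards equation with play-type hysteresis does not need dynamic capillarity in order to be well-posed in the unsaturated regime. This holds with gravity, with a nonlinear permeability, and even with vertical scanning curves. For regular data, the solution is Lipschitz continuous, unique and stable. Under the hydrostatic condition \eqref{eq:hydro} it is global, and the regularised solutions converge to it at the rate $\sqrt\tau$. For such data, this answers the question on the limit $\tau\to0$ raised in \cite{Mitra}. The results do not cover continuation after a fully saturated zone has formed, nor uniqueness when the initial data are too rough for a strong solution to exist.

\end{document}
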